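\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\PSC}{\operatorname{PSC}(\R^2)}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A Short Proof of Well-Posedness for Touching g-SQG Patches]
{A Short Proof of Well-Posedness \\ for Touching g-SQG Patches on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

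\begin{abstract}
Jeon and Zlato\v{s} proved that the g-SQG patch problem with $\alpha\in(0,\frac16]$ is locally well-posed for $H^2$ patches that may touch, and that a solution can only end through blow-up of the $L^2$-norm of a boundary curvature. We give a short self-contained proof of the full theorem. One minimum principle controls the relative positions of the boundaries, one integration by parts gives the curvature estimate, and uniqueness follows from a bound on a weighted area of the symmetric difference of two solutions. This bound needs no control of the curvature of the second solution, so uniqueness holds among all patch solutions with rectifiable boundaries.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

\textbf{Background and motivation.}
The generalized surface quasi-geostrophic (g-SQG) equation with $\alpha\in(0,\frac12)$ is
\begin{equation}\label{gsqg}
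\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\alpha}\theta=-\nabla^\perp K*\theta ,
\end{equation}
where $(x_1,x_2)^\perp:=(-x_2,x_1)$ and $K(x):=\frac{c_\alpha}{2\alpha}|x|^{-2\alpha}$ for some $c_\alpha>0$. It interpolates between the 2D Euler and SQG equations. Its patch solutions are linear combinations of characteristic functions of moving domains, and their local theory goes back to Rodrigo \cite{Rod} and Gancedo \cite{Gan}. On the half-plane, Kiselev, Yao, and Zlato\v{s} \cite{KYZ} obtained well-posedness for $H^3$ patches and $\alpha<\frac1{24}$, and with Ryzhik they found finite time singularities \cite{KRYZ}. Gancedo and Patel \cite{GP} treated $H^2$ patches and $\alpha<\frac16$, and Zlato\v{s} \cite{Zla} extended the singularity argument to $\alpha\le\frac14$. In these works, distinct patch boundaries start a positive distance apart.

Jeon and Zlato\v{s} \cite{JZ} removed this restriction on the plane for $\alpha\le\frac16$. They allow touches of nested patches whose strengths have equal signs, and of disjoint patches whose strengths have opposite signs. The difficulty is that $u$ is only $(1-2\alpha)$-H\"older across a patch boundary. Their proof takes six sections and three appendices, and we know of no other. Two later results are related but do not include touching patches: \cite{JZ3} concerns continuous solutions with Lipschitz velocities, and Chen and Sun \cite{CS} study a single $H^2$ patch for $\alpha\le\frac12$. Our aim is a short proof of the theorem from \cite{JZ}, so we first recall its setting.

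\bigskip
\textbf{Closed curves.}
The Fr\'echet distance of continuous paths $\gamma_1,\gamma_2\colon\R/\mathbb Z\to\R^2$ is $\dF(\gamma_1,\gamma_2):=\inf_\varphi\|\gamma_1-\gamma_2\circ\varphi\|_{L^\infty}$, with $\varphi$ ranging over orientation-preserving homeomorphisms. Paths at distance zero define the same \emph{curve}. Let $\PSC$ be the space of counterclockwise oriented simple closed curves, with metric $\dF$. Such a curve $\gamma$ has image $\im(\gamma)$ and length $\ell(\gamma)$, and it encloses an open set $\Omega(\gamma)$. We write $\Delta(\gamma_1,\gamma_2)$ for the distance of two images and $\dH(\gamma_1,\gamma_2)\le \dF(\gamma_1,\gamma_2)$ for their Hausdorff distance.

We call $\gamma$ an \emph{$H^2$ curve} if it has an arclength parametrization in $H^2$. Then $\|\gamma\|_{\dot H^2}$ is the $L^2$-norm of its curvature, and otherwise $\|\gamma\|_{\dot H^2}:=\infty$. From $\ell(\gamma)=-\int\gamma\cdot\partial_s^2\gamma\,ds$ we get
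\begin{equation}\label{length}
\ell(\gamma)\le\|\gamma\|_{L^\infty}^2\|\gamma\|_{\dot H^2}^2 .
\end{equation}

We use two standard facts about $\gamma\in\PSC$. First, $\chi_{\Omega(\gamma)}(x)$ is the winding number of $\gamma$ around $x\notin\im(\gamma)$, and winding numbers are locally constant in the curve and the point. Second, $\Omega(\gamma)$ is the interior of its closure. Hence inclusion or disjointness of two such domains holds once it holds up to a null set.

\bigskip
\textbf{Patch solutions and the main results.}
Fix a finite set $\cL$ and strengths $\theta^\lambda\in\R\setminus\{0\}$ for $\lambda\in\cL$. On $\PSC^\cL$, define $\dF$, $\dH$, and $\|\cdot\|_{\dot H^2}$ by maximizing over $\lambda$. A family $z\in\PSC^\cL$ generates the velocity
\[
u(z):=-\nabla^\perp K*\sum_{\lambda\in\cL}\theta^\lambda\chi_{\Omega(z^\lambda)} .
\]
Let $\Sigma^\lambda(z)$ be the set of all $\lambda'\in\cL$ such that either $\theta^\lambda\theta^{\lambda'}>0$ and one of $\Omega(z^\lambda),\Omega(z^{\lambda'})$ contains the other, or $\theta^\lambda\theta^{\lambda'}<0$ and these domains are disjoint. For a continuous vector field $v$, let $X_v^h[z]$ be the family of curves obtained by composing each $z^\lambda$ with $x\mapsto x+hv(x)$.

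\begin{definition}
A \emph{patch solution} on an interval $I$ is a map $z\in C(I;\PSC^\cL)$ with
\begin{equation}\label{patch}
\dF\big(z^{t+h},X^h_{u(z^t)}[z^t]\big)=o(|h|)\qquad\text{as $h\to0$ with $t+h\in I$}
\end{equation}
for each $t\in I$. It is an \emph{$H^2$ patch solution} if $\|z^t\|_{\dot H^2}$ is bounded on compact subsets of $I$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{JZ}}]\label{T1}
Let $\alpha\in(0,\frac16]$, and let $z^0\in\PSC^\cL$ satisfy $\|z^0\|_{\dot H^2}<\infty$ and $\Delta(z^{0,\lambda},z^{0,\lambda'})>0$ for all $\lambda\in\cL$ and $\lambda'\notin\Sigma^\lambda(z^0)$. Then there are $T_{z^0}\in(0,\infty]$ and an $H^2$ patch solution $z$ on $[0,T_{z^0})$ that starts from $z^0$ and has the following properties.
\begin{enumerate}
\item[(a)] Every $H^2$ patch solution starting from $z^0$ equals $z$ wherever both are defined.
\item[(b)] If $T_{z^0}<\infty$, then $\sup_{t\in[0,T_{z^0})}\|z^t\|_{\dot H^2}=\infty$.
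\item[(c)] The areas $|\Omega(z^{t,\lambda})|$ and the sets $\Sigma^\lambda(z^t)$ do not depend on $t$, and two patch boundaries meet either at all times or at none. In particular, $\Delta(z^{t,\lambda},z^{t,\lambda'})>0$ for all $t\in[0,T_{z^0})$ when $\lambda'\notin\Sigma^\lambda(z^0)$.
\end{enumerate}
\end{theorem}

\emph{Remarks.} 1. We prove (a) for all patch solutions with rectifiable boundaries. As in \cite{JZ}, it also holds with $\dH$ in place of $\dF$ in \eqref{patch}.
\smallskip

2. The proof uses no lemma from \cite{JZ} or from any other work on patches. It relies on textbook results only, such as Brouwer's theorem and the Hardy--Littlewood maximal inequality.
\smallskip

The other main result of \cite{JZ} follows from Theorem \ref{T1} and \cite{Zla} by reflection. We have nothing to add to this deduction, and recall it in Section \ref{S6} for completeness.

\begin{theorem}[{\cite[Theorem 1.7]{JZ}}]\label{T2}
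For every $\alpha\in(0,\frac16]$, some data in Theorem \ref{T1} have $T_{z^0}<\infty$.
\end{theorem}

\bigskip
\textbf{Overview of the proof of Theorem \ref{T1}.}
Several ideas are taken from \cite{JZ}. We too mollify the kernel, and we weight the $\lambda$-th curve by $|\theta^\lambda|$ so that the most singular terms cancel after symmetrization. Lemmas \ref{Lkernel}, \ref{Lnormal}, and \ref{Langle} are versions of \cite[Lemmas 2.5, 2.6, 2.8, A.3, A.4]{JZ} with shorter proofs. The use of the normal velocity at closest points to exclude collisions comes from \cite{JZ1,JZ}. The following three steps are different.

\emph{Relative positions.} We orient each boundary by the sign of its strength. The hypothesis on touches then says that nearby tangent vectors never point in opposite directions. The minimum principle in Lemma \ref{Lmin} propagates this property, keeps the curves simple, and keeps disjoint curves apart. Its rate depends only on the lengths and the $L^2$-norms of the curvatures, so it also gives (b). There is no need to pull the initial curves apart, or to repeat the separation estimates for the limit equation.

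\emph{Curvature.} The identity \eqref{ibp} takes the place of the decomposition into the terms $G_1,\dots,G_{10}$ in \cite[Lemma 4.3]{JZ}.

\emph{Uniqueness.} In \cite{JZ}, a second solution is first shown to develop no crossings, and its curves are then matched with those of the first by carefully constructed homeomorphisms. We avoid both steps by comparing domains: we integrate the distance to the boundary of the first solution over the symmetric difference of the two. Functionals of this kind appear in the stability theory of circular vortices \cite{Dri,SV} and in weak-strong uniqueness proofs for interface problems \cite{FH,FHLS}. The distance function of an $H^2$ curve need not be $C^1$ near the curve, but the resulting error has the right size when $\alpha\le\frac16$. To pass from area integrals to boundary integrals, we use the averaging over cones familiar from tent spaces \cite{CMS}.

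Section \ref{S2} contains the estimates at a fixed time. Sections \ref{S3} and \ref{S4} prove existence, Section \ref{S5} uniqueness, and Section \ref{S6} the remaining claims. Two lemmas on plane curves are in Appendix \ref{SA}.

\section{Estimates on the g-SQG velocity}\label{S2}

From now on $\alpha\in(0,\frac16]$, and all constants may depend on $\alpha$ and the strengths. Splitting the integral at a suitable radius gives, for $\beta\in(0,2)$,
\begin{equation}\label{bathtub}
\int_{\R^2}\frac{|f(y)|}{|x-y|^\beta}\,dy\le C_\beta\|f\|_{L^\infty}^{\beta/2}\|f\|_{L^1}^{1-\beta/2}.
\end{equation}
Taking $\beta=1+2\alpha$, we see that the divergence-free field $u(z)$ is bounded in terms of the areas of the patches and is uniformly continuous. It also depends continuously, in the supremum norm, on the functions $\chi_{\Omega(z^\lambda)}\in L^1$. For $\eps\ge0$, let $u_\eps$ be the velocity obtained when $K$ is replaced by
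\[
K_\eps(x):=\frac{c_\alpha}{2\alpha}\,(|x|^2+\eps^2)^{-\alpha}.
\]
We have $|\nabla^nK_\eps(x)|\le C|x|^{-n-2\alpha}$ for $n=1,2$. Since $\nabla K_1-\nabla K\in L^1(\R^2)$, scaling yields
\begin{equation}\label{ueps}
\|u_\eps(z)-u(z)\|_{L^\infty}\le C\eps^{1-2\alpha}.
\end{equation}

Let $S$ be a disjoint union of oriented circles $S^\lambda$ ($\lambda\in\cL$). We call a continuous map $\gamma\colon S\to\R^2$ a \emph{configuration} if
\begin{enumerate}
\item[(i)] $\gamma|_{S^\lambda}$ is an injective parametrization of an $H^2$ curve $\Gamma^\lambda=\partial\Omega^\lambda$, running counterclockwise if $\theta^\lambda>0$ and clockwise if $\theta^\lambda<0$;
\item[(ii)] the unit tangent vectors satisfy $\bT(p)=\pm\bT(q)$ whenever $\gamma(p)=\gamma(q)$.
\end{enumerate}
Let $s$ denote arclength, let $\bN:=\bT^\perp$, and define $\kappa$ by $\partial_s\bT=\kappa\bN$. Put $d\mu:=|\theta^\lambda|\,ds$ on $S^\lambda$ and
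\[
E(\gamma):=\int_S(1+\kappa^2)\,d\mu .
\]
By Green's theorem, the mollified velocity of the patches $\Omega^\lambda$ is
\begin{equation}\label{green}
u_\eps(x)=\int_SK_\eps(x-\gamma(q))\,\bT(q)\,d\mu(q)\qquad(\eps>0).
\end{equation}
On $S\times S$ we define
\[
r(p,q):=|\gamma(p)-\gamma(q)|,\qquad \sigma(p,q):=\bN(p)\cdot\bT(q),\qquad k:=\frac{|\sigma|+r^{1/2}}{r^{1+2\alpha}} .
\]
Then $k$ is symmetric, and for each $p$ there are only finitely many $q$ with $r(p,q)=0$.

We say that $\gamma$ is \emph{$\rho$-aligned} if $\bT(p)\cdot\bT(q)\ge0$ whenever $r(p,q)<\rho$. For such pairs we have $|\bT(p)-\bT(q)|\le\sqrt2|\sigma|$, so a $\rho$-aligned configuration satisfies
\begin{equation}\label{aligned}
|\bT(p)-\bT(q)|\le\sqrt2\,|\sigma|+2\rho^{-1/2}r^{1/2}\qquad\text{on }S\times S.
\end{equation}

In the rest of this section, $\gamma$ is any configuration and the constants $C$ also depend on an upper bound for $E(\gamma)$. The Cauchy--Schwarz inequality shows that $\bT$ varies by at most $Ch^{1/2}$ on an arc of length $h$. Lemma \ref{Langle} provides a function $g\ge|\kappa|$ with $\int_Sg^2\,d\mu\le C$ such that
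\begin{equation}\label{angle}
|\sigma|\le\min\{1,Cr^{1/3}\}\le Cr^{2\alpha}\qquad\text{and}\qquad\sigma^2\le4r\,(g(p)+g(q)).
\end{equation}
The bound by $Cr^{2\alpha}$ is where we need $\alpha\le\frac16$.

\begin{lemma}\label{Lkernel}
For all $p\in S$ and $x\in\R^2$ we have
\[
\int_S\frac{|\sigma(p,q)|+r(p,q)^{1/2}}{r(p,q)\,|x-\gamma(q)|^{2\alpha}}\,d\mu(q)\le C.
\]
In particular, $\int_Sk(p,q)\,d\mu(q)\le C$.
\end{lemma}

\begin{proof}
Cut $S$ into at most $C$ closed arcs on which $\bT$ varies by at most $\frac12$. It suffices to integrate over one of them, which we parametrize by arclength. On it we have $|\gamma(s)-\gamma(s')|\ge\frac12|s-s'|$. So if $\gamma(s_x)$ is a point of this arc nearest to $x$, then
\[
|x-\gamma(s)|\ge\tfrac12|\gamma(s)-\gamma(s_x)|\ge\tfrac14|s-s_x| .
\]
Let $s_0:=s_{\gamma(p)}$ and $d:=|\gamma(p)-\gamma(s_0)|$. Then $r\ge\max\{d,\frac14|s-s_0|\}$, and \eqref{angle} at $s_0$ gives $|\sigma|\le Cd^{2\alpha}+C|s-s_0|^{1/2}$. The integrand is therefore at most
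\[
C\,m(|s-s_0|)\,|s-s_x|^{-2\alpha},\qquad\text{where}\quad m(a):=\frac{d^{2\alpha}}{d+a}+a^{-1/2}.
\]
Since $m$ decreases, $m(a)b^{-2\alpha}\le m(a)a^{-2\alpha}+m(b)b^{-2\alpha}$ for all $a,b>0$. The claim now follows from
\[
\int_0^Cm(a)\,a^{-2\alpha}\,da\le\int_0^\infty\frac{da}{(1+a)\,a^{2\alpha}}+\int_0^Ca^{-1/2-2\alpha}\,da<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lnormal}
For all $\eps\ge0$, $p\in S$, and $x\in\R^2$ we have
\begin{equation}\label{normal}
\big|[u_\eps(x)-u_\eps(\gamma(p))]\cdot\bN(p)\big|\le C|x-\gamma(p)| .
\end{equation}
For $\eps>0$, the stretching rate $\nu:=\bT\cdot\nabla u_\eps(\gamma)\bT$ equals $-\bN\cdot\nabla u_\eps(\gamma)\bN$, and $|\nu|\le C$.
\end{lemma}

\begin{proof}
By \eqref{ueps} we may assume that $\eps>0$. For $a,b>0$ we have $|a^{-2\alpha}-b^{-2\alpha}|\le a^{-2\alpha}b^{-1}|a-b|$, because $|1-c^{2\alpha}|\le|1-c|$ for $c>0$. Hence
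\[
|K_\eps(x-\gamma(q))-K_\eps(\gamma(p)-\gamma(q))|\le\frac{C|x-\gamma(p)|}{r(p,q)\,|x-\gamma(q)|^{2\alpha}},
\]
and \eqref{normal} follows from \eqref{green} and Lemma \ref{Lkernel}. The two expressions for $\nu$ agree because $\nabla\cdot u_\eps=0$, and \eqref{normal} bounds the second one.
\end{proof}

\section{Mollified g-SQG equations and estimates uniform in $\eps$}\label{S3}

Fix $M>0$. Choose $A$ larger than the constant in Lemma \ref{Lnormal} for configurations with $E\le2M$. By \eqref{angle}, there is $\rho_0>0$ such that these configurations have $|\sigma|<1$ wherever $r<\rho_0$. Both $A$ and $\rho_0$ depend only on $M$. Let $\rho\in(0,\rho_0]$, and let $\gamma^0$ be a $\rho$-aligned configuration that is parametrized by arclength and has $E(\gamma^0)\le M$.

For $\eps>0$, consider the initial value problem
\begin{equation}\label{ode}
\partial_t\gamma_\eps^t=u_\eps^t\circ\gamma_\eps^t,\qquad
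u_\eps^t(x):=\sum_{\lambda\in\cL}|\theta^\lambda|\int_{S^\lambda}K_\eps(x-\gamma_\eps^t(q))\,\partial_q\gamma_\eps^t(q)\,dq,
\end{equation}
with $\gamma_\eps^0=\gamma^0$. The right-hand side is Lipschitz on bounded subsets of $C^1(S;\R^2)$, so there is a local solution in this space. The field $u_\eps^t$ is divergence-free because the curves are closed, and all its spatial derivatives are bounded and continuous in time. Its flow $\Phi_\eps^t$ thus consists of smooth diffeomorphisms that preserve area and orientation, and
\begin{equation}\label{flow}
\gamma_\eps^t=\Phi_\eps^t\circ\gamma^0 .
\end{equation}
Hence each $\gamma_\eps^t$ is a configuration, $u_\eps^t$ is its velocity \eqref{green}, and $t\mapsto\gamma_\eps^t\in H^2(S;\R^2)$ is $C^1$. The areas of the patches are constant, so $u_\eps^t$ and $\nabla u_\eps^t$ are bounded uniformly in $t$, and the solution is global.

Let $t_\eps\in(0,1]$ be maximal such that $E(\gamma_\eps^t)\le2M$ on $[0,t_\eps]$, and define
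\[
F(t,p,q):=e^{At}\,|\gamma_\eps^t(p)-\gamma_\eps^t(q)|\qquad\text{on }[0,t_\eps]\times S\times S.
\]

\begin{lemma}\label{Lmin}
For each $\delta>0$, every connected component of $\{F<\delta\}$ meets $\{t=0\}$.
\end{lemma}

\begin{proof}
A component is relatively open and $F=\delta$ on its relative boundary. So $F$ attains its minimum over the component at some point $(t,p,q)$ in it. If this minimum is zero, then $F(\cdot,p,q)\equiv0$ by \eqref{flow}, and the component contains $(0,p,q)$. If it is positive, then minimality in $p$ makes $\gamma_\eps^t(p)-\gamma_\eps^t(q)$ parallel to $\bN(p)$. Now \eqref{normal} and the choice of $A$ give $\partial_tF(t,p,q)>0$, which is only possible if $t=0$.
\end{proof}

\begin{lemma}\label{Lsep}
There is $c>0$, independent of $\eps$, such that the following hold for $t\in[0,t_\eps]$.
\begin{enumerate}
\item[(a)] $\gamma_\eps^t$ is $e^{-At}\rho$-aligned.
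\item[(b)] $e^{-At}\le|\partial_p\gamma_\eps^t|\le e^{At}$.
\item[(c)] $|\gamma_\eps^t(p)-\gamma_\eps^t(q)|$ is at least $c|p-q|$ if $p,q$ lie on the same circle, and at least $c$ if they lie on circles whose images under $\gamma^0$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The continuous function $\bT(p)\cdot\bT(q)$ has no zeros on $\{F<\rho\}$, since $\rho\le\rho_0$. It is non-negative on the part of this set where $t=0$. By Lemma \ref{Lmin}, it is positive on the whole set.

(b) This follows from $\partial_t\ln|\partial_p\gamma_\eps^t|=\nu$ and Lemma \ref{Lnormal}.

(c) By (b) and $E\le2M$, there is $h>0$, depending only on $M$, such that $\bT$ varies by at most $\frac12$ on parameter intervals of length $h$. Hence $F\ge\frac12|p-q|$ if $p,q$ lie on the same circle and $|p-q|\le h$. Let $B$ be the compact set of pairs $(p,q)$ that lie either on the same circle with $|p-q|\ge h$, or on circles with disjoint initial images. Put
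\[
\delta:=\min\Big\{\frac h2,\ \min_BF(0,\cdot,\cdot)\Big\}>0 .
\]
Each component of $\{F<\delta\}$ avoids $[0,t_\eps]\times\partial B$, because $|p-q|=h$ on $\partial B$. By Lemma \ref{Lmin}, it contains a point $(0,p,q)$, and then $(p,q)\notin B$. So it avoids $[0,t_\eps]\times B$ altogether. Thus $F\ge\delta$ on that set, and (c) follows.
\end{proof}

\begin{lemma}\label{Lenergy}
There is $\tau=\tau(M,\rho)>0$, non-decreasing in $\rho$, such that $t_\eps\ge\tau$ for all $\eps>0$.
\end{lemma}

\begin{proof}
It suffices to show that $\frac d{dt}E(\gamma_\eps^t)\le C$ on $[0,t_\eps]$, with $C$ depending only on $M,\rho$ and non-increasing in $\rho$. By Lemma \ref{Lsep}(a), we can use \eqref{aligned} with $e^{-A}\rho$ in place of $\rho$.

Fix $t$ and let $U:=u_\eps^t\circ\gamma_\eps^t$. Differentiating $\kappa=\partial_p^2\gamma\cdot(\partial_p\gamma)^\perp|\partial_p\gamma|^{-3}$ gives $\partial_t\kappa=\partial_s^2U\cdot\bN-2\kappa\nu$, and we also have $\partial_t\,d\mu=\nu\,d\mu$. Below, unprimed quantities are evaluated at $p$, primed ones at $q$, and derivatives of $K_\eps$ at $\gamma_\eps^t(p)-\gamma_\eps^t(q)$. From \eqref{green} we get
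\[
\partial_s^2U\cdot\bN=-\kappa\nu+\int_S\sigma\,\nabla^2K_\eps(\bT,\bT)\,d\mu' .
\]
Therefore
\[
\frac d{dt}E=\int_S(1-5\kappa^2)\,\nu\,d\mu+2G,\qquad G:=\iint\kappa\,\sigma\,\nabla^2K_\eps(\bT,\bT)\,d\mu'\,d\mu .
\]
The first integral is at most $C$ by Lemma \ref{Lnormal}.

To bound $G$, let $V:=(\bT\cdot\bT')(2\bT-\bT')-\sigma\bN'$. Since $\partial_{s'}\sigma=\kappa'\,\bT\cdot\bT'$, the product rule yields
\begin{equation}\label{ibp}
\sigma\nabla^2K_\eps(\bT,\bT)=\sigma\nabla^2K_\eps(\bT-\bT',\bT-\bT')+\kappa'\,\nabla K_\eps\cdot V-\partial_{s'}\big[\sigma\nabla K_\eps\cdot(2\bT-\bT')\big].
\end{equation}
The last term integrates to zero over each circle. The function $\kappa\kappa'\,\nabla K_\eps\cdot(\bT+\bT')$ changes sign when $p$ and $q$ are swapped, so its double integral also vanishes. We can thus replace $V$ by $V-\frac12(\bT+\bT')$. This vector is a polynomial in $\bT,\bT'$ that vanishes when the two unit vectors are equal, so its length is at most $C|\bT-\bT'|$. Hence
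\[
|G|\le C\iint|\kappa|\left(\frac{|\sigma|\,|\bT-\bT'|^2}{r^{2+2\alpha}}+\frac{|\kappa'|\,|\bT-\bT'|}{r^{1+2\alpha}}\right)d\mu'\,d\mu .
\]
By \eqref{aligned} and \eqref{angle}, we have $|\bT-\bT'|\le C(|\sigma|+r^{1/2})$ and $|\bT-\bT'|^2\le Cr(1+g+g')$. Symmetry of $k$ and Lemma \ref{Lkernel} now give
\[
|G|\le C\iint g\,(1+g+g')\,k\,d\mu'\,d\mu\le C\int_S(1+g^2)\,d\mu\le C.\qedhere
\]
\end{proof}

\section{Existence of solutions to \eqref{patch}}\label{S4}

\begin{proposition}\label{Pexist}
Let $M,A,\rho,\gamma^0$ be as in Section \ref{S3}, and let $0<\tau\le\tau(M,\rho)$. There is a Lipschitz map $(t,p)\mapsto\gamma^t(p)$ on $[0,\tau]\times S$ that starts from $\gamma^0$ and has the following properties.
\begin{enumerate}
\item[(a)] Each $\gamma^t$ is an $e^{-At}\rho$-aligned configuration, and $\sup_tE(\gamma^t)<\infty$.
\item[(b)] Its curves, oriented counterclockwise, form an $H^2$ patch solution $z$, and $\partial_t\gamma^t=u(z^t)\circ\gamma^t$.
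\item[(c)] The areas $|\Omega^{t,\lambda}|$ are constant. Each of the relations
\[
\Omega^{t,\lambda}\subseteq\Omega^{t,\lambda'},\quad\ \Omega^{t,\lambda}\cap\Omega^{t,\lambda'}=\emptyset,\quad\ \Gamma^{t,\lambda}\cap\Gamma^{t,\lambda'}\ne\emptyset,\quad\ \Gamma^{t,\lambda}\cap\Gamma^{t,\lambda'}=\emptyset
\]
holds for all $t\in[0,\tau]$ if it holds for $t=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $\gamma_\eps$ are uniformly Lipschitz on $[0,\tau]\times S$ by Lemma \ref{Lsep}(b) and \eqref{bathtub}. So they converge uniformly to some $\gamma$ along a sequence $\eps\to0$.

Fix $t$. By Lemma \ref{Lsep}(c), $\gamma^t$ is injective on each circle and the last relation in (c) persists. Convergence of the winding numbers shows that the limit curves have the orientations required in (i), and that
\begin{equation}\label{L1}
\chi_{\Phi_\eps^t(\Omega^{0,\lambda})}\to\chi_{\Omega^{t,\lambda}}\qquad\text{off the null set $\Gamma^{t,\lambda}$, and hence in }L^1 .
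\end{equation}
The areas and the first three relations in (c) are preserved by $\Phi_\eps^t$. They pass to the limit by \eqref{L1} and uniform convergence, which proves (c).

The unit tangents $\bT_\eps$ of $\gamma_\eps^t$ are bounded in $H^1(S)$. Along a further subsequence, they converge uniformly and weakly in $H^1$ to some $\bT$, while $|\partial_p\gamma_\eps^t|$ converges weakly-$*$ to a function $v$ with values in $[e^{-A},e^A]$. Then $\partial_p\gamma^t=v\bT$. So $\bT$ is the unit tangent of $\gamma^t$, and $E(\gamma^t)$ is bounded in terms of $M$. The inequality $|\sigma|\le Cr^{2\alpha}$ and Lemma \ref{Lsep}(a) survive the limit. The former implies (ii), and (a) follows.

Let $z^t$ be as in (b). By \eqref{L1}, \eqref{bathtub}, and \eqref{ueps}, we have $u_\eps^t\to u(z^t)$ uniformly on $\R^2$ for each $t$. Dominated convergence in \eqref{ode} gives
\[
\gamma^t=\gamma^0+\int_0^tu(z^{t'})\circ\gamma^{t'}\,dt' .
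\]
As in \eqref{L1}, $t\mapsto\chi_{\Omega^{t,\lambda}}$ is continuous in $L^1$, so the integrand is continuous on $[0,\tau]\times S$. Thus $\|\gamma^{t+h}-\gamma^t-h\,u(z^t)\circ\gamma^t\|_{L^\infty}=o(|h|)$, which implies \eqref{patch} and proves (b).
\end{proof}

\section{Uniqueness of solutions to \eqref{patch}}\label{S5}

We first check that each patch is transported in the weak sense. For regular patches, this was observed in \cite{KYZ}.

\begin{lemma}\label{Lweak}
Let $w\in C([0,T];\PSC^\cL)$ consist of rectifiable curves and satisfy \eqref{patch} with $\dH$ in place of $\dF$. Fix $\lambda\in\cL$ and let $O^t:=\Omega(w^{t,\lambda})$. Then for each Lipschitz function $\psi$ on $[0,T]\times\R^2$ and each $t_1\in[0,T]$ we have
\[
\int_{O^{t_1}}\psi(t_1,x)\,dx-\int_{O^0}\psi(0,x)\,dx=\int_0^{t_1}\!\!\int_{O^t}\big(\partial_t\psi+u(w^t)\cdot\nabla\psi\big)\,dx\,dt .
\]
\end{lemma}

\begin{proof}
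All the patches lie in one ball, so $u(w^t)$ is uniformly bounded. After extending and mollifying $\psi$, we may assume that it is smooth.

Fix $t$ and $\eta\in(0,1)$. Mollifying $u(w^t)$ gives a smooth divergence-free field $v$ with $\|v-u(w^t)\|_{L^\infty}\le\eta$, and we let $\Psi^h$ be its flow. By the hypothesis, the curve $\Psi^{-h}\circ w^{t+h,\lambda}$ lies within distance $2\eta|h|$ of $\partial O^t$ for all small $h$. It also depends continuously on $h$. So its winding number agrees with that of $w^{t,\lambda}$ at all points farther than $2\eta|h|$ from $\partial O^t$. Since $\partial O^t$ is rectifiable, it follows that $|\Psi^{-h}(O^{t+h})\,\triangle\,O^t|\le C\eta|h|$, with $C$ independent of $\eta$. The flow preserves area, so for small $h$ we obtain
\begin{align*}
\int_{O^{t+h}}\psi(t+h,x)\,dx&=\int_{O^t}\psi(t+h,\Psi^h(x))\,dx+O(\eta|h|)\\
&=\int_{O^t}\big[\psi+h\big(\partial_t\psi+u(w^t)\cdot\nabla\psi\big)\big](t,x)\,dx+O(\eta|h|).
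\end{align*}
As $\eta$ was arbitrary, $t\mapsto\int_{O^t}\psi\,dx$ has the asserted derivative at every $t$. This derivative is bounded, so we can integrate it.
\end{proof}

\emph{Remark.} If $\|w^t\|_{\dot H^2}$ is bounded, then continuity in $\dF$ follows from the $\dH$-version of \eqref{patch}. Indeed, the latter gives continuity in $\dH$. If $t_n\to t$, then \eqref{length} shows that constant-speed parametrizations of $w^{t_n,\lambda}$ are bounded in $H^2$, and so precompact in $C^1$. Any limit is a constant-speed $C^1$ path with image $\im(w^{t,\lambda})$, so it traverses $w^{t,\lambda}$ a non-zero number of times. This number is $1$, because the $w^{t_n,\lambda}$ only have winding numbers $0$ and $1$.

\begin{proposition}\label{Punique}
Let $z$ be the solution from Proposition \ref{Pexist}, and let $w$ be as in Lemma \ref{Lweak} with $T\le\tau$. Then there is $C$ such that
\[
D(t):=\sum_{\lambda\in\cL}|\theta^\lambda|\int_{\Omega^{t,\lambda}\triangle\,\Omega(w^{t,\lambda})}d(x,\Gamma^{t,\lambda})\,dx
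\]
satisfies $D(t)\le e^{Ct}D(0)$ on $[0,T]$. In particular, $w=z$ on $[0,T]$ if $w^0=z^0$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $z$ and on a ball that contains all patches of both solutions. Let $u:=u(z^t)$ and $\tilde u:=u(w^t)$, and define
\[
\omega^\lambda:=\theta^\lambda\big(\chi_{\Omega^{t,\lambda}}-\chi_{\Omega(w^{t,\lambda})}\big),\qquad
\phi^\lambda(t,x):=\sgn(\theta^\lambda)\,\big(2\chi_{\Omega^{t,\lambda}}(x)-1\big)\,d(x,\Gamma^{t,\lambda}).
\]
Then
\[
D=\sum_\lambda\int\omega^\lambda\phi^\lambda\,dx=\sum_\lambda\int|\omega^\lambda|\,|\phi^\lambda|\,dx\qquad\text{and}\qquad\tilde u-u=\nabla^\perp K*\sum_\lambda\omega^\lambda .
\]

The signed distance $\phi^\lambda$ is Lipschitz in $(t,x)$, because $|\phi^\lambda|$ is Lipschitz and the sign is locally constant where $\phi^\lambda\ne0$. Let $(t,x)$ be a point of differentiability with $x\notin\Gamma^{t,\lambda}$, and let $p_x\in S^\lambda$ minimize $|x-\gamma^t(\cdot)|$. The function $(t',x')\mapsto|x'-\gamma^{t'}(p_x)|$ touches $|\phi^\lambda|$ from above at $(t,x)$, so their derivatives agree there. This determines $p_x$, which is therefore measurable in $x$, and gives
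\begin{equation}\label{dphi}
\nabla\phi^\lambda=\bN(p_x)\qquad\text{and}\qquad\partial_t\phi^\lambda=-u(\gamma^t(p_x))\cdot\bN(p_x).
\end{equation}

Apply Lemma \ref{Lweak} with $\psi=\phi^\lambda$ to both solutions and subtract. The integrals of $u\cdot\nabla\phi^\lambda$ and $\tilde u\cdot\nabla\phi^\lambda$ over $\Omega^{t,\lambda}$ both vanish, since the fields are divergence-free and $\phi^\lambda=0$ on $\Gamma^{t,\lambda}$. Hence $D$ is Lipschitz, and for almost every $t$ we have
\[
D'=\sum_\lambda\int\omega^\lambda\big(\partial_t\phi^\lambda+u\cdot\nabla\phi^\lambda\big)\,dx+\sum_\lambda\int\omega^\lambda\,(\tilde u-u)\cdot\nabla\phi^\lambda\,dx .
\]
We now drop $t$ from the notation. The first sum is at most $CD$, because \eqref{dphi} and \eqref{normal} give $|\partial_t\phi^\lambda+u\cdot\nabla\phi^\lambda|\le C|\phi^\lambda|$. Since $\nabla^\perp K$ is odd, symmetrization bounds the second sum by
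\begin{equation}\label{double}
C\sum_{\lambda,\lambda'}\iint|\omega^\lambda(x)|\,|\omega^{\lambda'}(y)|\,\frac{|\bN(p_x)-\bN(q_y)|}{|x-y|^{1+2\alpha}}\,dy\,dx ,
\end{equation}
where $q_y\in S^{\lambda'}$ minimizes $|y-\gamma(\cdot)|$. We show that \eqref{double} is at most $CD$. Let $a:=d(x,\Gamma^\lambda)$ and $b:=d(y,\Gamma^{\lambda'})$, which are bounded on the support of the integrand.

\smallskip
\textbf{The region $|x-y|\le4(a+b)$.} By symmetry, it suffices to consider $b\le a$. Then $|x-y|\le8a$ and $r(p_x,q_y)\le10a$, so \eqref{aligned} and \eqref{angle} yield $|\bN(p_x)-\bN(q_y)|\le Ca^{2\alpha}$. The contribution of this region is thus at most
\[
C\sum_\lambda\int|\omega^\lambda(x)|\,a^{2\alpha}\int_{|x-y|\le8a}\frac{dy}{|x-y|^{1+2\alpha}}\,dx\le C\sum_\lambda\int|\omega^\lambda(x)|\,a\,dx=CD .
\]

\smallskip
\textbf{The region $|x-y|>4(a+b)$.} Let $I_x\subseteq S^\lambda$ be the arc with midpoint $p_x$ and arclength $ca$. Let $I_y\subseteq S^{\lambda'}$ be the arc with midpoint $q_y$ and arclength $cb$. Here $c\in(0,1]$ is a constant so small that these arcs fit in the curves, whose lengths are bounded below. For $p\in I_x$ we have
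\begin{equation}\label{cone}
|x-\gamma(p)|\le2a\qquad\text{and}\qquad|\bN(p)-\bN(p_x)|\le Ca^{1/2},
\end{equation}
and similarly for $q\in I_y$. So all $(p,q)\in I_x\times I_y$ satisfy $a+b\le r(p,q)\le2|x-y|$, and then \eqref{aligned} gives
\[
\frac{|\bN(p_x)-\bN(q_y)|}{|x-y|^{1+2\alpha}}\le Ck(p,q).
\]
Average this inequality over $I_x\times I_y$, and then use Fubini's theorem and Lemma \ref{Lkernel}. The contribution of this region is at most
\[
C\iint H(p)H(q)\,k(p,q)\,d\mu(q)\,d\mu(p)\le C\int_SH^2\,d\mu,
\]
where for $p\in S^\lambda$ we let
\[
H(p):=\int_{\{x\,:\,p\in I_x\}}\frac{|\omega^\lambda(x)|}{d(x,\Gamma^\lambda)}\,dx .
\]
By \eqref{cone}, the denominator is at least $\frac12|x-\gamma(p)|$. So \eqref{bathtub} with $\beta=1$ shows that $H(p)^2\le C\int_{\{x:\,p\in I_x\}}|\omega^\lambda|\,dx$, and hence
\[
\int_SH^2\,d\mu\le C\sum_\lambda\int|\omega^\lambda(x)|\,\mu(I_x)\,dx\le CD .
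\]

We conclude that $D'\le CD$ almost everywhere, and Gr\"onwall's inequality gives the estimate. If $D(t)=0$, then the patches of $z^t$ and $w^t$ agree up to null sets, so $z^t=w^t$.
\end{proof}

\section{The blow-up criterion and the proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Ldata}, $z^0$ defines a configuration $\gamma^0$ that is $\rho$-aligned for all small $\rho>0$. So Proposition \ref{Pexist} applies. By its part (a), it can be applied again at the final time, after we reparametrize by arclength. Consider all solutions obtained from $z^0$ in finitely many such steps, and let $T_{z^0}$ be the supremum of their final times. This supremum is not attained.

Using Proposition \ref{Punique} on each step, we see that any of these solutions agrees with every rectifiable patch solution starting from $z^0$, wherever both are defined. In particular, they agree with each other. They therefore define an $H^2$ patch solution $z$ on $[0,T_{z^0})$ that satisfies (a).

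Any two initial patches are nested or disjoint. This holds by definition if $\lambda'\in\Sigma^\lambda(z^0)$, and by the Jordan curve theorem otherwise. The two alternatives exclude each other, and each persists by Proposition \ref{Pexist}(c). Hence $\Sigma^\lambda(z^t)=\Sigma^\lambda(z^0)$. The rest of (c) is immediate from Proposition \ref{Pexist}(c).

To prove (b), assume that $T:=T_{z^0}<\infty$ and that $\|z^t\|_{\dot H^2}$ is bounded on $[0,T)$. The areas are constant, so the velocity is bounded and the curves stay in a fixed ball. By \eqref{length}, there is then $M$ such that $E\le M$ on $[0,T)$. Take the corresponding $A$ and $\rho_0$ from Section \ref{S3}, pick $\rho\le\rho_0$ such that $\gamma^0$ is $\rho$-aligned, and let $\tau:=\tau(M,e^{-AT}\rho)$. Suppose that $n\tau<T$ and that the configuration at time $n\tau$ is $e^{-An\tau}\rho$-aligned. It has $E\le M$, so Proposition \ref{Pexist} continues the solution to time $(n+1)\tau$, where it is $e^{-A(n+1)\tau}\rho$-aligned. By induction, finitely many steps reach or pass time $T$, which is a contradiction.
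\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We follow \cite{JZ}. In the half-plane patch problem, the patches lie in $\R\times(0,\infty)$, have pairwise disjoint closures, and move with the velocity generated by their odd extension in $x_2$. By \cite[Theorem 1.3]{Zla} and its proof, for each $\alpha\in(0,\frac14]$ there are smooth initial patches for which this problem has no global $H^2$ solution.

Add to these patches their mirror images in the $x_1$-axis, with opposite strengths. The resulting data satisfy the hypotheses of Theorem \ref{T1}, and the solution is odd in $x_2$ by (a). By (c), each original patch stays disjoint from its mirror image, so by continuity it remains in $\R\times(0,\infty)$. The closures of the original patches also stay disjoint by (c). These patches thus solve the half-plane problem on $[0,T_{z^0})$, and so $T_{z^0}<\infty$.
\end{proof}

\appendix

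\section{Two results on the geometry of curves}\label{SA}

The first lemma is an analog for curves of Glaeser's inequality for non-negative functions \cite{Gla}. Both of its estimates appear, with other constants, in \cite[Appendix A]{JZ}.

\begin{lemma}\label{Langle}
Let $\gamma$ be a configuration with $E(\gamma)\le M$. There are $C$, depending only on $M$ and the strengths, and a function $g$ on $S$ such that $g\ge|\kappa|$ almost everywhere, $\int_Sg^2\,d\mu\le C$, and
\[
|\sigma(p,q)|\le Cr(p,q)^{1/3},\qquad\sigma(p,q)^2\le4r(p,q)\,(g(p)+g(q)).
\]
\end{lemma}

\begin{proof}
For $p\in S$, let $\gamma_p\colon\R\to\R^2$ be the periodic arclength parametrization of its curve with $\gamma_p(0)=\gamma(p)$ and $\gamma_p'(0)=\bT(p)$. Put $m_p(h):=\sup_{|s|\le h}|\gamma_p'(s)-\bT(p)|$. We claim that
\begin{equation}\label{scale}
|\sigma(p,q)|\le\frac{r(p,q)}h+m_p(h)+m_q(h)\qquad\text{for all }h>0.
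\end{equation}

Assume that this fails for some $h$, and let
\[
P(s,s'):=\gamma_p(s)-\gamma_q(s')\qquad\text{and}\qquad L(s,s'):=s\bT(p)-s'\bT(q).
\]
Taking dot products with $\bN(p)$ and $\bN(q)$ shows that $|L(s,s')|\ge|\sigma|\max\{|s|,|s'|\}$. On $[-h,h]^2$ we have $|L-P|\le r+hm_p(h)+hm_q(h)<|\sigma|h$. So $L^{-1}\circ(L-P)$ maps this square into itself, and Brouwer's theorem provides a fixed point $(s,s')$. There $P(s,s')=0$, so $\gamma_p'(s)=\pm\gamma_q'(s')$ by (ii). But then $|\sigma|\le m_p(h)+m_q(h)$, a contradiction that proves \eqref{scale}.

If $r=0$, then $\sigma=0$ by (ii), so let $r>0$. Since $m_p(h)\le Ch^{1/2}$, the choice $h=r^{2/3}$ gives the first estimate. The second follows from $g(p):=\sup_{h>0}m_p(h)/h$ and the choice $h^2=r/(g(p)+g(q))$, unless it is trivial because this sum is infinite. Finally, $g\ge|\kappa|$ wherever $\bT$ is differentiable. On each curve, $g$ is at most the uncentered Hardy--Littlewood maximal function of $\kappa$, whose $L^2$-norm is at most a universal multiple of that of $\kappa$.
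\end{proof}

\begin{lemma}\label{Ldata}
Let $z^0$ be as in Theorem \ref{T1}. Let $\gamma^0$ parametrize its curves by arclength, with the orientations from (i). Then $\gamma^0$ is a $\rho$-aligned configuration for some $\rho>0$.
\end{lemma}

\begin{proof}
Suppose that $x=\gamma^0(p)=\gamma^0(q)$ with $p\in S^\lambda$ and $q\in S^{\lambda'}$, so that $\lambda'\in\Sigma^\lambda(z^0)$. The inner normals to the two patches at $x$ are $n=\sgn(\theta^\lambda)\bN(p)$ and $n'=\sgn(\theta^{\lambda'})\bN(q)$. If $\Omega^\lambda\subseteq\Omega^{\lambda'}$, then $n=n'$, since otherwise $x+h(n-n')\in\Omega^\lambda\setminus\Omega^{\lambda'}$ for small $h>0$. The reverse inclusion is symmetric. If the patches are disjoint, then $n=-n'$, since otherwise $x+h(n+n')$ lies in both for small $h>0$.

In each case, the definition of $\Sigma^\lambda(z^0)$ gives $\bT(p)=\bT(q)$. So (ii) holds, and $r$ is bounded below by some $\rho>0$ on the compact set $\{\bT(p)\cdot\bT(q)\le0\}$.
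\end{proof}

\end{document}
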